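# Seshadri constants for a family of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso proved that the Seshadri constants of a family of smooth polarized surfaces of degree $d$ can accumulate only at $\sqrt d$. We extend this to every dimension $n$ and every characteristic: the constants form a compact well-ordered set whose only possible $(n-1)$-fold accumulation point is $\sqrt[n]{d}$. A version holds for singular fibers and for centers of any dimension. We then show how much accumulation occurs in positive characteristic. A single ruled surface of degree $1$ can have infinitely many Seshadri constants, and a single smooth variety can have accumulation points of any prescribed order. The bound $n-1$ is attained for divisorial centers in every dimension, and for points when $n\le 3$.

## 1. Introduction - Background and Results

This note starts from a theorem of K. Oguiso [O, Theorem 1]: in a family of smooth polarized surfaces of degree $d$, only finitely many local Seshadri constants lie below any given $\alpha<\sqrt d$. We ask what this becomes in dimension $n$, and how much accumulation really takes place.

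Unless stated otherwise, a variety is an integral projective scheme over an algebraically closed field, and a curve is a variety of dimension one. We omit pull-backs of divisor classes from the notation. Let $L$ be ample on a variety $X$, and let $\emptyset\ne Z\subsetneq X$ be a closed subscheme. If $E$ is the exceptional divisor of the blow up of $Z$, we put
$$\epsilon(L,Z):=\max\{s\in\mathbb R\mid L-sE\text{ is nef}\}.$$
For a point $x$ this is the local Seshadri constant $\epsilon(L,x)=\inf_{C\ni x}(L.C)/m_x(C)$.

A *family of polarized $n$-folds* is a proper morphism $\mathcal X\to T$ of noetherian schemes, with a relatively ample line bundle $L$, whose geometric fibers $X_t$ are varieties of dimension $n\ge1$. For $\Sigma\subset\mathbb R$, let $\Sigma^{(0)}$ be its closure, and let $\Sigma^{(j+1)}$ be the set of accumulation points of $\Sigma^{(j)}$.

Our first result bounds the order of accumulation by the dimension of the fibers.

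**Theorem 1.** *Let $(\mathcal X\to T,L)$ be a family of polarized $n$-folds. Let $\Sigma$ be either the set of all $\epsilon(L_t,x)$, where $x$ runs over the points of the geometric fibers, or the set of all $\epsilon(L_t,Z_t)$, where $\mathcal Z\subset\mathcal X$ is a closed subscheme with $\emptyset\ne Z_t\ne X_t$ for all $t$. Then:*

1. *$\Sigma$ is compact and well-ordered, and $\Sigma^{(n-1)}$ is finite.*
2. *In the case of points, every element of $\Sigma^{(j)}$ equals $\big((L_t^r.V)/m_x(V)\big)^{1/r}$ for some subvariety $x\in V\subset X_t$ of dimension $r\ge j+1$.*
3. *In the case of points, if the fibers are smooth and $(L_t^n)=d$, then $\Sigma^{(n-1)}\subset\{\sqrt[n]{d}\}$, and $\Sigma$ has order type at most $\omega^{n-1}+1$.*

For $n=2$, part (3) is Oguiso's theorem, and Harbourne and Roé [HR] treated several points on a surface. In higher dimension, Roé and Ross [RR, Remarks 2.6, 2.7] noted that the set of values is countable, and that the methods for surfaces do not seem to extend. Compactness and well-ordering follow readily from the openness of ampleness. The main point here is that each passage to a limit raises the dimension of the subvariety computing the constant.

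**Corollary 2.** *In the situation of Theorem 1(3), let $n\ge2$ and $\alpha<\sqrt[n]{d}$. Then $\Sigma^{(n-2)}\cap(0,\alpha]$ is finite. If $n=3$, all but finitely many elements of $\Sigma\cap(0,\alpha]$ are rational and isolated in $\Sigma$, and the others are square roots of rational numbers.*

Our second result shows that the restriction $\alpha<\sqrt d$ in Oguiso's theorem is needed even for a single surface, and even when $\sqrt d$ is an integer.

**Theorem 3.** *Let $k\ne\overline{\mathbb F}_p$ be an algebraically closed field of characteristic $p>0$, and let $q>1$ be a power of $p$. There are a $\mathbb P^1$-bundle $X$ over a smooth curve of genus $q$ over $k$, an ample line bundle $L$ with $(L^2)=1$, and points $x_1,x_2,\dots$ on one fiber, such that*
$$\epsilon(L,x_m)=1-\frac{q-1}{q^m}\quad(m\text{ odd}),\qquad \epsilon(L,x_m)=1-\frac{q-1}{q^m-1}\quad(m\text{ even}).$$
*At the other points of this fiber, with at most three exceptions, $\epsilon(L,x)=1$.*

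For $q=2$ the values are $\frac12,\frac23,\frac78,\frac{14}{15},\frac{31}{32},\dots$. Multiples of $L$ give examples of every square degree. We also see that the hypothesis $\epsilon(x)<\sqrt d$ in the Zariski semi-continuity statement [O, Corollary 5(1)] cannot be dropped:

**Corollary 4.** *This surface has a point $x$ such that every Zariski neighborhood of $x$ contains a point $x'$ with $\epsilon(L,x')<\epsilon(L,x)$.* ∎

The mechanism is that Frobenius can destabilize members of a family of vector bundles arbitrarily late. This phenomenon goes back to Monsky [M]. See Langer [La, Example 5.3] for its relation to nefness, which builds on work of Brenner and Trivedi, and see [BS] for related families. To stay on one surface, we need the bundles to be the elementary transforms of a single bundle at a single point.

Our last result concerns accumulation of higher order.

**Theorem 5.** *Let $k$ be as in Theorem 3.*

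1. *For every $j$, there are a smooth projective variety $X$ over $k$ and an ample line bundle $L$ such that $\{\epsilon(L,x)\mid x\in X(k)\}^{(j)}\ne\emptyset$.*
2. *For every $n\ge2$, there is a family of smooth polarized $n$-folds over $k$, with smooth divisors $Z_t$ as centers, such that $\Sigma^{(n-1)}\ne\emptyset$.*
3. *If $k$ is uncountable, there is a family of possibly singular polarized threefolds over $k$ whose Seshadri constants at points satisfy $\Sigma^{(2)}\neq\emptyset$.*

Thus the exponent $n-1$ in Theorem 1(1) is optimal in every dimension, and it is optimal for points when $n\le3$. We do not know the optimal exponent for points when $n\ge4$, or for points on smooth threefolds. We also do not know whether a single complex polarized surface can have infinitely many Seshadri constants.

## 2. Proof of Theorems

We use three standard facts, valid in any characteristic ([CP], [Laz, Sections 1.2, 2.2, 2.3], [Bi]).

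- Ampleness on fibers is an open condition in proper families.
- A nef real class on a variety is big if and only if its top self-intersection is positive.
- If a nef real class $N$ is not ample, there is a subvariety $V$ of positive dimension with $(N^{\dim V}.V)=0$. We call such a $V$ *null* for $N$.

**Lemma (2.1).** *Let $\mathcal Y\to T$ be a proper morphism of noetherian schemes, let $L,E$ be line bundles, and put $N_s=L-sE$. Assume that $N_\kappa$ is relatively ample for some $\kappa\in\mathbb Q$, and that $\epsilon(t):=\sup\{s\mid N_s\text{ is nef on }Y_t\}$ is finite for every geometric fiber $Y_t$. Let $r(t)$ be the largest dimension of a null subvariety for $N_{\epsilon(t)}$ on $Y_t$.*

*If the numbers $\epsilon(t_1),\epsilon(t_2),\dots$ are distinct, then after passing to a subsequence there is $\zeta\in T$ such that*
$$\epsilon(t_i)<\epsilon(\zeta),\qquad \epsilon(t_i)\to\epsilon(\zeta),\qquad r(t_i)<r(\zeta).$$

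*Proof.* Replace $T$ by a minimal closed subset containing infinitely many $t_i$, with its reduced structure, and discard the other $t_i$. Then $T$ is irreducible, and each non-empty open subset contains almost all $t_i$. Let $\zeta$ be the generic point, and put $a=\epsilon(\zeta)$ and $r=r(\zeta)$. Openness of ampleness gives $\epsilon(t_i)\le a$ and $\epsilon(t_i)\to a$. We may therefore assume $\epsilon(t_i)<a$.

We may replace $T$, finitely many times, by an integral scheme which is finite and surjective over a dense open subset. In this way any subvariety $W\subset Y_\zeta$ spreads out to a flat family of varieties $W_t\subset Y_t$. We claim that, after such replacements, the following holds.

> If $\epsilon(t)<a$, every subvariety of $W_t$ which is null for $N_{\epsilon(t)}$ has dimension less than $r$.

Applied to the components of $Y_\zeta$, this proves the lemma. We argue by induction on $w=\dim W$.

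Suppose $w\le r$. Since $\kappa<\epsilon(t)<a$, the class $N_{\epsilon(t)}$ is ample on $Y_\zeta$. Hence
$$(N_{\epsilon(t)}^w.W_t)=(N_{\epsilon(t)}^w.W)>0.$$
So $W_t$ is not null, and its proper subvarieties have dimension less than $r$.

Suppose $w>r$. Then $W$ is not null for $N_a$, so $N_a|_W$ is big. Hence, for some rational $s>a$, a multiple of $N_s|_W$ has a non-zero section. Spread out this section and the components of its zero locus. If $V\subset W_t$ is not contained in the zero locus, then the nef class $N_{\epsilon(t)}|_V$ is a positive combination of the ample class $N_\kappa|_V$ and the effective class $N_s|_V$. It is therefore big, and $V$ is not null. So every null subvariety lies in a component of the zero locus, and the induction hypothesis applies. ∎

In Lemmas (2.2)–(2.6), $k$ and $q$ are as in Theorem 3, and points are closed points. Fix $\lambda\in k$ transcendental over $\mathbb F_p$. For $m\ge1$ put
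$$\lambda_m=\lambda^{1/q^m},\qquad \eta_m=\frac{q-1}{q^m},\qquad \mu_m=\min\{q^m,\ q^m-(-1)^m\}.$$

Let $B$ be the smooth projective model of
$$w^{q+1}=\frac{b(b-1)}{b-\lambda}.$$
The map $\pi=b:B\to\mathbb P^1$ has degree $q+1$. It is totally ramified at the points $P_1,\dots,P_4$ over $(b_1,\dots,b_4)=(0,1,\infty,\lambda)$ and unramified elsewhere. So $B$ has genus $q$.

We identify points of $\mathbb P^1$ with lines in $k^2$. For $y\in\mathbb P^1$, let $V_y\subset\mathcal O_B^{\oplus2}$ be the sheaf of sections whose values at $P_1,\dots,P_4$ lie in the lines $0,1,\infty,y$ respectively. It has degree $-4$. Let $\Phi$ be the absolute $q$-th power Frobenius of $B$.

**Lemma (2.2).** *If $z:=y^q\notin\{0,1,\infty,\lambda\}$, then $\Phi^*V_y$ is isomorphic to the tensor product of $V_z$ with a line bundle.*

*Proof.* Put $(z_1,\dots,z_4)=(0,1,\infty,z)$, and let $\mathsf N_i$ be a nilpotent $2\times2$ matrix with kernel $z_i$. These are four points on a smooth conic in the projective plane of traceless matrices. So we can rescale them by non-zero constants to get $\sum\mathsf N_i=0$. Then
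$$\Theta=\sum_{b_i\ne\infty}\mathsf N_i\frac{db}{b-b_i}\ :\ \mathcal O_{\mathbb P^1}^{\oplus2}\longrightarrow\mathcal O_{\mathbb P^1}^{\oplus2}\otimes\Omega^1\Big(\sum b_i\Big)=\mathcal O(2)^{\oplus2}$$
is traceless and has residue $\mathsf N_i$ at each $b_i$.

Suppose $\det\Theta=0$. Then $\ker\Theta\cong\mathcal O(-e)$ has fiber $z_i$ at $b_i$, so $e\ge1$. As $\Theta$ is nilpotent, it induces a non-zero map $\mathcal O(e)\to\mathcal O(2-e)$. Thus $e=1$, and the kernel defines an automorphism of $\mathbb P^1$ sending $b_i$ to $z_i$. This contradicts $z\ne\lambda$.

Hence $\det\Theta\in H^0(\mathcal O(4))$ has simple zeros at the $b_i$ and no other zeros. Choose a basis $v_1,v_2$ of $k^2$ with $v_1\in z_i$, and a local parameter $\tau$ at $b_i$. Locally,
$$\Theta=\begin{pmatrix}a\tau&u\\ u'\tau&-a\tau\end{pmatrix}\qquad\text{with $u,u'$ units.}\tag{1}$$

Let $\varpi$ be a local parameter at $P_i$. Near $P_i$ we have $V_z=\langle v_1,\varpi v_2\rangle$ and $\Phi^*V_y=\langle v_1,\varpi^qv_2\rangle$. By (1),
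$$\Theta V_z=\langle\varpi v_1,\varpi^{q+1}v_2\rangle=\varpi\,\Phi^*V_y.$$
So $\Theta$ gives an isomorphism $V_z\otimes\pi^*\mathcal O(-2)\cong(\Phi^*V_y)(-\sum P_i)$. ∎

Let $R_y\to B$ be the bundle of lines in $V_y$, with fiber class $F$. Fix a line bundle $\mathcal N$ with $\mathcal N^{2}\cong\mathcal O(\sum P_i)$. Let $\xi$ be the line bundle $\mathcal O(1)$ on $R_y$ associated with $V_y\otimes\mathcal N$, so that $(\xi^2)=0$ and $(\xi.F)=1$.

If a map from a smooth curve $\Gamma$ to $R_y$ is given by a finite map $g:\Gamma\to B$ and a line subbundle $\mathcal M\subset g^*V_y$, then
$$(\xi.\Gamma)=\tfrac12\deg g^*V_y-\deg\mathcal M\ \ge\ -2\deg g.\tag{2}$$
The inequality holds because $\mathcal M\subset\mathcal O_\Gamma^{\oplus2}$. In particular $\xi+2F$ is always nef.

**Lemma (2.3).**

1. *If $y\notin\{0,1,\infty,\lambda_1,\lambda_2,\dots\}$, then $\xi$ is nef on $R_y$. If moreover $y\in\overline{\mathbb F}_p$, then $\xi$ is semiample.*
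2. *$R_{\lambda_m}$ contains a curve $C_m\equiv q^m(\xi-\eta_mF)$, whose strict transform in $B\times\mathbb P^1$ has multiplicity $\mu_m$ at $(P_4,\lambda_m)$. Consequently $\xi-\eta_mF$ is non-negative on all other curves, and $\xi+\eta_mF$ is nef and has degree zero on $C_m$.*

*Proof.* (1) By Lemma (2.2), $\Phi^{m*}V_y$ is a twist of $V_{y^{q^m}}$ for every $m$. Applying (2) to the $m$-th Frobenius pull-back of $\mathcal M$ gives $q^m(\xi.\Gamma)\ge-2\deg g$ for all $m$. So $\xi$ is nef.

By comparing determinants, $\Phi^{m*}(V_y\otimes\mathcal N)$ differs from $V_{y^{q^m}}\otimes\mathcal N$ by a line bundle of order at most two. If $y\in\overline{\mathbb F}_p$, two of these pull-backs are therefore isomorphic. A bundle isomorphic to one of its own Frobenius pull-backs is trivialized by a finite étale cover [LS, Satz 1.4]. Thus $V_y\otimes\mathcal N$ is trivialized by a finite cover, and $\xi$ is semiample.

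(2) We construct $f_m\in k(b)$, viewed as a line in $k(b)^2$, with two properties:

- the corresponding subbundle $\mathcal M_m\subset\Phi^{m*}V_{\lambda_m}$ has degree $\frac12\deg\Phi^{m*}V_{\lambda_m}+q-1$;
- $f_m-\lambda$ vanishes at $b=\lambda$ to order $e_m=(q^m-(-1)^m)/(q+1)$.

Take $f_1=b$. Then $\mathcal M_1=\pi^*\mathcal O(-1)$, which has degree $-2q+(q-1)$.

For $m\ge2$, put $Q=q^{m-1}$, and let $\Theta$ be the matrix of Lemma (2.2) for $z=\lambda_{m-1}$. Let $f_m$ be the image of $f_{m-1}$ under the matrix obtained by raising the entries of $\Theta$ to the power $Q$. This matrix identifies a twist of $\Phi^{(m-1)*}V_{\lambda_{m-1}}$ with $\Phi^{m*}V_{\lambda_m}$, so the first property is preserved. By (1), it sends a vector $(1,f)$ with $\operatorname{ord}_\tau f=e_{m-1}<Q$ to a vector whose entries have orders $e_{m-1}$ and $Q$. The new order of vanishing is $Q-e_{m-1}=e_m$, as required.

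On $B$, the function $f_m-\lambda$ has order $q^m-(-1)^m$ at $P_4$, which is prime to $p$. Let $v$ be the coordinate on the second factor of $B\times\mathbb P^1$. The equation
$$(v-\lambda_m)^{q^m}=f_m-\lambda$$
therefore defines a curve with function field $k(B)^{1/q^m}$, and with multiplicity $\mu_m$ at $(P_4,\lambda_m)$. Let $C_m$ be its strict transform in $R_{\lambda_m}$. Its normalization corresponds to $\Phi^m$ and $\mathcal M_m$. So $(F.C_m)=q^m$ and $(\xi.C_m)=1-q$, which determines its class. ∎

Next we explain how to gain one order of accumulation. A *pointed family* consists of:

- a projective morphism $\mathcal Z\to T$, where $T$ is a non-empty open subset of a smooth projective variety over $k$;
- a relatively ample line bundle $L$;
- an ideal sheaf $\mathfrak a$ whose zero scheme $V(\mathfrak a)$ is finite over $T$.

The fibers $Z_t$ may be arbitrary schemes. Let $\widetilde{\mathcal Z}$ be the blow up of $\mathfrak a$, with exceptional divisor $E$ and fibers $\widetilde Z_t$. For an ample class $A$ on $Z_t$, put
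$$\epsilon_t(A)=\sup\{s\mid A-sE\text{ is nef on }\widetilde Z_t\}.$$
Curves in $E$ impose no upper bound on $s$. So $\epsilon_t(A)$ is computed by the strict transforms of the curves in $Z_t$. It is unchanged by finite surjective covers, and it is the usual Seshadri constant when $\mathfrak a$ cuts out a reduced point.

A *base member* is a pair $(t_0,\theta)$, with $t_0\in T$ and $\theta\in\mathbb Q_{>0}$, such that $L-\theta E$ is semiample on $\widetilde Z_{t_0}$. A *leaf* is a curve in $\widetilde Z_{t_0}$ on which this class has degree zero.

The class $L-\theta E$ is ample on $E$, so each fiber of the associated morphism meets $E$ in a finite set. On the other hand, $E$ is ample on each such fiber, since $L-\kappa E$ is ample for small $\kappa>0$. These fibers therefore have dimension at most one, and the leaves form a bounded family.

**Lemma (2.4).** *Let $(\mathcal Z\to T,L,\mathfrak a)$ be a pointed family with a base member $(t_0,\theta)$. Let $\beta_1,\dots,\beta_n:\mathcal Z\to\mathbb P^1$ be morphisms, each non-constant on every leaf, and put $M=\frac1{q+1}\sum\beta_i^*\mathcal O(1)$.*

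*Then there are $c\in\mathbb Q_{>0}$ and a pointed family $\mathcal Z'\subset\mathbb P^a\times T'$, given by $L'=\mathcal O(1)$ and the ideal of a point $o\in\mathbb P^a$, with the following properties.*

1. *It has a base member $(t'_0,c\theta)$.*
2. *For every non-empty open $U'\subset T'$ and every large $m$, there is a non-empty open $U\subset T$ with this property: if $t\in U$ and*
$$s:=\epsilon_t(L-\eta_mM)\in\big((1-\eta_m)\theta,\ \theta\big),$$
*then $cs=\epsilon_{t'}(L')$ for some $t'\in U'$.*
3. *Its geometric generic fiber is birational to that of the family $Z_t\times_{(\mathbb P^1)^n}R_y^n$, $(t,y)\in T\times\mathbb P^1$.*

*Proof. Step 1: a fiber product.* Let $\mathcal P\to T\times\mathbb P^1$ be the family in (3), and let $\widetilde{\mathcal P}=\mathcal P\times_{\mathcal Z}\widetilde{\mathcal Z}$. Let $\xi_i,F_i$ be the classes coming from the $i$-th factor $R_y$, so that $M\equiv\sum F_i$. Put
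$$A=L+\sum\xi_i,\qquad D=A-\theta E.$$
Since $V(\mathfrak a)$ is finite over $T$, the class $D$ is ample on $E$ in every fiber.

Fix $y_0\in\overline{\mathbb F}_p\setminus\{0,1\}$. By Lemma (2.3), over $(t_0,y_0)$ the class $A$ is ample on $\mathcal P$ and $D$ is semiample on $\widetilde{\mathcal P}$. As above, the fibers of the morphism defined by $D$ have dimension at most one and meet $E$ in finite sets. We again call their curves leaves. Each of these curves $\Gamma$ maps onto a leaf of $\widetilde Z_{t_0}$. Hence, for a constant $c_0$,
$$(F_i.\Gamma)\ge1,\qquad 1\le(A.\Gamma)\le c_0,\qquad (E.\Gamma)\le c_0.$$

*Step 2: a blow up.* Over an affine neighborhood $T_1$ of $(t_0,y_0)$, embed $\mathcal P$ in $\mathbb P^w\times T_1$ by $lA$. Here $l\theta\in\mathbb Z$, and $l$ is so large and divisible that a general hyperplane contains no leaf. This is possible because the leaves form a bounded family, while the dimensions of their linear spans tend uniformly to infinity with $l$.

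Fix an integer $\nu>wc_0^2$. Add $\nu$ hyperplanes as parameters, so that the base becomes an open subset of $T_1\times(\check{\mathbb P}^w)^\nu$. Let $t_0'$ be a general point over $(t_0,y_0)$. Near $t_0'$, let $h$ be the product of the equations of the hyperplanes, and let $e$ be the equation of $\nu l\theta E$.

Let $\mathcal Y$ be the blow up of the ideal $(h,e)$ on the pull-back of $\widetilde{\mathcal P}$, with exceptional divisor $G$. Put
$$G_0=\frac{G}{\nu l\theta},\qquad N_s=A-sE-(\theta-s)G_0=\frac s\theta D+\Big(1-\frac s\theta\Big)(A-\theta G_0).$$

Over $t'_0$, the normalization of a leaf has at most $c_0$ points over $E$. At most $w$ of the hyperplanes pass through each of them, each with contact of order at most $lc_0$. So the strict transform $\Gamma$ satisfies $(G.\Gamma)\le lwc_0^2$, and hence $(\theta G_0.\Gamma)<1$. On curves contracted by the blow up, $G_0$ is negative.

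The blow up is an isomorphism off $E$ and has fibers of dimension at most one. So the morphism defined by $D$ on $Y_{t_0'}$ still has fibers of dimension at most one. We have just seen that $A-\theta G_0$ and $F_i-\theta G_0$ are ample on these fibers. Therefore, for some rational $s_0\in(0,\theta)$ and some integer $\rho>0$, the classes
$$N_{s_0}\qquad\text{and}\qquad \rho D+F_i-\theta G_0\quad(1\le i\le n)\tag{3}$$
are ample over $t'_0$. They remain ample over an affine neighborhood $T'$ of $t_0'$.

*Step 3: contraction to a point.* Dividing $h$ and $e$ by the equation of $G$ gives sections $h'$ and $e'$ without common zeros. They are sections of $H=\nu lA-G$ and $E'=\nu l\theta E-G$ respectively.

Choose positive integers $r,r_1,r_2$ such that $rN_{s_0}=r_1H-r_2E'$ is very ample, and let $u_1,\dots,u_a$ be sections defining an embedding over $T'$. Let $\mathcal Z'$ be the scheme-theoretic image of the morphism
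$$(h'^{\,r_1}:e'^{\,r_2}u_1:\dots:e'^{\,r_2}u_a):\ \mathcal Y\to\mathbb P^a\times T',$$
and let $o=(1:0:\dots:0)$.

The inverse image of $o$ is the Cartier divisor $r_2E'$, and projection from $o$ embeds $\mathcal Y$. Hence $\mathcal Y$ is the blow up of $\mathcal Z'$ at $o$. Moreover $L'-s\,r_2E'=rN_{s_0s}$. With $c=1/s_0$ we obtain
$$\epsilon_{t'}(L')=c\cdot\sup\{s\mid N_s\text{ is nef on }Y_{t'}\}.$$
Since $N_\theta=D$, properties (1) and (3) hold.

*Step 4: the values.* Write $\eta=\eta_m$. Take $m$ so large that $L-\eta M$ is relatively ample, $(1-\eta)\theta\ge s_0$, $\eta\rho\le\frac12$, and $U'$ meets the locus $y=\lambda_m$.

For $y=\lambda_m$, let $S$ be the inverse image of $C_m^n$ in the fiber of $\mathcal P$. It is finite and surjective over $Z_t$. We require the hyperplanes to miss the finitely many points of $S$ over $V(\mathfrak a)$. This defines a non-empty open subset of $U'\cap\{y=\lambda_m\}$. Let $U$ be its image in $T$.

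Take $t'$ in this subset, lying over $t$, and let $s$ be as in (2). On $Y_{t'}$, the class
$$Q:=A-sE\equiv(L-\eta M-sE)+\sum(\xi_i+\eta F_i)$$
is a sum of nef classes, and $N_s=Q-(\theta-s)G_0$. Let $\Gamma\subset Y_{t'}$ be a curve. There are three cases.

(a) *$\Gamma$ lies over $V(\mathfrak a)$.* Then $(D.\Gamma)\ge0$ and $(N_{s_0}.\Gamma)>0$. Since $s_0\le s\le\theta$, we get $(N_s.\Gamma)\ge0$.

(b) *$\Gamma$ is the strict transform of a curve in $S$.* Then $G$ and all $\xi_i+\eta F_i$ have degree zero on $\Gamma$. So for every $s'$,
$$(N_{s'}.\Gamma)=\big((L-\eta M-s'E).\Gamma\big).$$
This is non-negative for $s'=s$. For each $s'>s$ it is negative for some such $\Gamma$, because every curve in $Z_t$ is the image of a curve in $S$.

(c) *Neither holds.* Then, for some $i$, the image of $\Gamma$ in the $i$-th factor is not contained in $C_m$. Lemma (2.3) gives $(Q.\Gamma)\ge2\eta(F_i.\Gamma)$. Since $\Gamma$ is not contained in $E$, we also have $(D.\Gamma)\le(Q.\Gamma)$ and $(G_0.\Gamma)\ge0$. Using the ample classes (3),
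$$(\theta-s)(G_0.\Gamma)\le\eta\,(\theta G_0.\Gamma)\le\eta\big((\rho D+F_i).\Gamma\big)\le\big(\eta\rho+\tfrac12\big)(Q.\Gamma)\le(Q.\Gamma).$$
So $(N_s.\Gamma)\geq0$.

Thus $N_s$ is nef, and $N_{s'}$ is not nef for $s'>s$. This means that $\epsilon_{t'}(L')=cs$. ∎

The next lemma places a family inside one smooth variety. As in Miranda's examples [Laz, Section 5.2], a prescribed singular subvariety is made to compute the constant.

**Lemma (2.5).** *Let $\mathcal Z\subset\mathbb P^a\times T$ be a pointed family given by $\mathcal O(1)$ and the point $o=(1:0:\dots:0)$, with $a\geq1$. Let $K\ge2$ be an integer. Then there is a smooth polarized variety $(X,L_X)$ on which every value $\epsilon_t(\mathcal O(1))<K$ is the Seshadri constant of a point.*

*Proof.* Let $\overline T\supset T$ be smooth and projective of dimension $e$, with a very ample $\mathcal O(1)$. Replace $\mathcal Z$ by the reduced closure of $\mathcal Z\cup(o\times\overline T)$. Put $b=a+e$ and $c=a+b+e+1$. Add coordinates $w_1,\dots,w_{b+c}$ to the coordinates $u_0,\dots,u_a$ of $\mathbb P^a$, and work in $\mathbb P^{a+b+c}\times\overline T$.

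Let $I=I_{\mathcal Z}\cap I_{o\times\overline T}^K$, and choose $\delta\geq2$ with $I(\delta-1,\delta-1)$ globally generated. Let $\ell_1,\dots,\ell_c$ be general linear forms in the $w_j$, with coefficients in $H^0(\overline T,\mathcal O(\delta))$. Since $b+1>e$, they are linearly independent at every point of $\overline T$. For general $g_i\in H^0(I(\delta,\delta))$, put
$$X=\{u_0^{\delta-1}\ell_i+g_i=0,\ 1\le i\le c\}\supset\mathcal Z.$$

We check that $X$ is smooth of codimension $c$.

- Off $\mathcal Z$, the first-order jets of the $g_i$ are arbitrary, so the usual Bertini dimension count applies.
- At a point of $\mathcal Z\setminus(o\times\overline T)$, the $c\times(b+c)$ matrix of derivatives in the $w_j$ is arbitrary. Its rank drops in codimension $b+1>\dim\mathcal Z$.
- Along $o\times\overline T$, this matrix is that of the $\ell_i$, and has rank $c$.

Being a positive-dimensional complete intersection of ample divisors, $X$ is also connected. The locus $\ell_1=\dots=\ell_c=0$ has dimension $a+b+e<c$, so it meets $X$ only in $\mathcal Z$.

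Take $L_X=\mathcal O(1,K)$. Let $\Gamma\subset X$ be a curve through $x=(o,t)$, where $t\in T$, and suppose that $\Gamma\not\subset Z_t$. If $\Gamma\to\overline T$ is non-constant, then $(\mathcal O(0,1).\Gamma)\ge m_x(\Gamma)$. Otherwise some $\ell_i$ is non-zero on $\Gamma$, and $\ell_i\in\mathfrak m_x^K$ on $X$. In both cases $(L_X.\Gamma)\ge Km_x(\Gamma)$. Hence $\min\{\epsilon(L_X,x),K\}=\min\{\epsilon_t(\mathcal O(1)),K\}$. ∎

The last lemma is needed only for threefolds. It uses $(-2)$-classes on blow ups of the plane at ten points to destroy the nefness of an irrational class. This idea is taken from Lesieutre [Le].

**Lemma (2.6).** *Let $k$ be uncountable, let $q=p^3$, and put $s_m=\sqrt{1-8\eta_m/(q+1)}$. There is a pointed family of normal surfaces with a base member $(t_0,1)$ and a morphism $\beta:\mathcal Z\to\mathbb P^1$ such that:*

1. *$\beta$ is a genus one fibration on each $Z_t$, and is non-constant on every leaf;*
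2. *with $M=\beta^*\mathcal O(1)/(q+1)$, there are infinitely many $m$ such that $s_m\in\{\epsilon_t(L-\eta_mM)\mid t\in U\}^{(1)}$ for every non-empty open $U\subset T$.*

*Proof. Step 1: the surfaces.* Let $J$ be the blow up of $\mathbb P^2$ at nine points $p_i$ of a smooth ordinary cubic $C$. Write $h$ for the class of a line and $E_i$ for the exceptional curves. Put
$$\sigma=[C]=3h-\sum_{i\le9}E_i,\qquad E=h-E_1-E_2-E_3.$$
Choose the points so that the kernel of the restriction $\sigma^\perp\to\operatorname{Pic}^0(C)$ is exactly $\mathbb Z\,2\sigma+\mathbb ZE$. Then $|2\sigma|$ is a Halphen pencil, which defines an elliptic fibration $\beta$. Components of reducible fibers lie in this kernel. So the only reducible fiber is $E+E^*$, where $E^*=2\sigma-E$.

For $t\in J$, let $Y_t$ be the blow up at $t$, with exceptional curve $E_{10}$ and canonical class $K=-\sigma+E_{10}$. In $K^\perp$ consider
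$$D=4h-\sum_{i\le10}E_i-E_4-E_{10},\qquad L=2D+E.$$
We have
$$(D^2)=0,\quad (D.E)=1,\quad (D.\sigma)=2,\quad (L^2)=2,\quad (L.E)=0.$$

If $t\in C$, the strict transform $\widetilde C$ is anticanonical. The other negative curves are then $(-1)$-curves and $(-2)$-curves, and the latter restrict trivially to $\widetilde C$. For a $(-1)$-curve $\Gamma$, the class $\Gamma-K$ is effective and has square zero. The Hodge index theorem therefore gives:

> $(*)$ Let $t\in C$, and let $N\in K^\perp_{\mathbb R}$ satisfy $(N^2)\ge0$ and $(N.\sigma)>0$. If $N$ is non-negative on the $(-2)$-curves, then it is nef. If $(N^2)>0$, it is positive on the $(-1)$-curves.

*Step 2: the base member.* Choose $t_1\in C$ such that $D|_{\widetilde C}$ has order two. A class in $K^\perp$ which is trivial on $\widetilde C$ then has the form $\alpha=a\sigma+bE+cD$ with rational $a,b,c$. Comparing the coefficients of $E_1,E_4,E_5$ shows that $a,b,c$ are integers.

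If $\alpha$ is a $(-2)$-curve, then
$$(\alpha.\sigma)=2c\ge0,\qquad(\alpha.D)=2a+b,\qquad c(2a+b)=b^2-1.$$
If $c=0$, then $\alpha$ is $E$ or $E^*$. If $c>0$, parity excludes both $b=0$ and $2a+b=0$. In all cases $(\alpha.D)>0$. By $(*)$, $D$ is nef on $Y_{t_1}$, and hence so is $L$. The only curve orthogonal to both is $\widetilde C$.

The class $D+K=h-E_4-E_{10}$ is a $(-1)$-curve for $t$ near $t_1$. Indeed, no class with odd $E_{10}$-coefficient is trivial on $\widetilde C$. So $t_1$ is distinct from the $p_i$, and the line through $p_4$ and $t_1$ contains no other $p_i$.

After contracting this curve, $D$ becomes the anticanonical class. At $t_1$ it is represented by a smooth elliptic curve with normal bundle of order two. Thus $h^1(D)=0$, and this curve deforms to smooth elliptic curves for $t$ near $t_1$. The locus where the square of their normal bundle is trivial has codimension at most one in $J$, and it meets $C$ in a finite set.

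Let $t_0$ be a very general point of a component of this locus through $t_1$. Then $|2D|$ is a free pencil on $Y_{t_0}$, and $t_0$ lies on a smooth fiber of $\beta$. The components of the fibers of $\beta$ on $Y_{t_0}$ have classes
$$\sigma,\quad 2\sigma,\quad E,\quad E^*,\quad E_{10},\quad 2\sigma-E_{10},$$
and $D$ is positive on all of them.

Suppose that a curve $\Gamma\ne E$ on $Y_{t_0}$ has $(L.\Gamma)=0$. Then $(D.\Gamma)=0$. Specializing to $t_1$, we see that $\Gamma$ is numerically a multiple of $-K$. So $(\sigma.\Gamma)=0$, and $\Gamma$ lies in a fiber of $\beta$. This is a contradiction.

For $t$ near $t_0$, contract $E$ to a node to obtain $Z_t$, and let $\mathfrak a$ be the ideal of the node. Then $L$ and $\beta$ descend, and $L$ is ample over a neighborhood $T$ of $t_0$. We have $\widetilde Z_t=Y_t$ and $L-E=2D$. This gives the base member and proves (1).

*Step 3: accumulation.* For infinitely many $m$, the $p$-adic valuation of $s_m^2$ is odd. Fix a large such $m$, and put $N=L-\eta_mM-s_mE\in K^\perp_{\mathbb R}$. It spans an irrational ray, and
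$$(N^2)=0,\qquad(N.E)=2s_m>0,\qquad(N.E^*)=8-2s_m>0.$$

For very general $t\in C$, the only $(-2)$-curves are $E$ and $E^*$, so $N$ is nef by $(*)$. It is therefore nef on the geometric generic fiber over $J$. By openness of ampleness, for each $s<s_m$ we have $\epsilon_t(L-\eta_mM)>s$ on a non-empty open subset of $T$. It remains to show that $N$ fails to be nef on a Zariski dense set of fibers.

The lattice $K^\perp$ is the hyperbolic root lattice of type $T_{2,3,7}$. Its standard Weyl chamber contains only one isotropic ray, that of $\sigma$. So $N$ lies in no translate of this chamber. By the description of the Tits cone [K, Proposition 3.12], $N$ is negative on infinitely many positive roots $\alpha$. These satisfy $(\alpha^2)=-2$ and $j:=(\alpha.\sigma)\ge0$.

Only finitely many of them have a given value of $j$. For $j=0$, they have the form $\alpha_0+i\sigma$ with $i\ge0$ and $\alpha_0$ in a finite set, and $(\alpha.N)<0$ bounds $i$. For $j>0$, write $\alpha=xN+y\sigma+v$ with $v$ orthogonal to $N$ and $\sigma$. Then $x>0$ is fixed and $y<0$, and the equation $2xy(N.\sigma)+(v^2)=-2$ bounds $y$ and $v$. Hence $j$ is unbounded.

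Take such a root with $j>0$. Since $\sigma$ is nef, $h^2(\alpha)=h^2(\alpha+K)=0$ on every $Y_t$. Also $\chi(\alpha)=0$. So
$$\Delta_\alpha=\{t\in J\mid h^0(Y_t,\alpha)>0\}$$
is locally the zero set of a determinant. The class $N$ is not nef over $\Delta_\alpha$, so $C\not\subset\Delta_\alpha$.

As $(\alpha.E_{10})=j$ and $C$ is ordinary, $\alpha|_{\widetilde C}$ is trivial for at least $j$ points $t\in C$. At these points $H^1(\alpha)$ surjects onto $H^1(\mathcal O_{\widetilde C})\ne0$, so $t\in\Delta_\alpha$. Thus the divisors $\Delta_\alpha$ together meet $C$ in infinitely many points. They contain infinitely many distinct curves, and their union is Zariski dense. ∎

### Proof of Theorem 1

The case of points is the special case in which the family is $\mathcal X\times_T\mathcal X\to\mathcal X$ and $\mathcal Z$ is the diagonal.

Apply generic flatness to $\mathcal X$ and to the graded algebra $\bigoplus I_{\mathcal Z}^m/I_{\mathcal Z}^{m+1}$. After replacing $T$ by the disjoint union of finitely many locally closed subschemes, the blow up $\mathcal Y$ of $\mathcal Z$ commutes with base change. The class $L-\kappa E$ is relatively ample for small $\kappa>0$, so Lemma (2.1) applies.

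By that lemma, every sequence of distinct elements of $\Sigma$ has a subsequence converging from below to an element of $\Sigma$. So $\Sigma$ is compact and well-ordered.

Put $\Sigma_r=\{\epsilon(t)\mid r(t)\ge r\}$. Then $\Sigma_1=\Sigma$, and the lemma gives $\Sigma_r^{(1)}\subset\Sigma_{r+1}$. Hence
$$\Sigma^{(j)}\subset\Sigma_{j+1}.$$
Since $\Sigma_{n+1}=\emptyset$, the bounded set $\Sigma_n$ is finite. This proves (1).

In the case of a point $x$, the class $L-\epsilon E$ is ample on $E$. So a null subvariety is the strict transform of some $V\ni x$. If $\dim V=r$, being null means that $(L^r.V)=\epsilon^r m_x(V)$. This proves (2).

For smooth fibers of degree $d$, we get $\Sigma_n\subset\{\sqrt[n]d\}$, and also $\Sigma\subset(0,\sqrt[n]d]$. If $\Sigma$ has an element in position $\omega^{n-1}$, this element lies in $\Sigma^{(n-1)}$, so it is the largest one. This proves (3). ∎

Corollary 2 follows as well. The set $\Sigma_{n-1}\cap(0,\alpha]$ is finite, because it has no accumulation point, and the elements of $\Sigma\setminus\Sigma_2$ are rational and isolated.

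### Proof of Theorem 3

Let $W\subset\mathcal O_B^{\oplus2}$ be the sheaf of sections whose values at $P_1,P_2,P_3$ lie in the lines $0,1,\infty$. Let $X\to B$ be the bundle of lines in $W$, and put $L=\mathcal O(1)-F$. Since $\deg W=-3$, we have $(L^2)=(L.F)=1$.

Near the fiber over $P_4$, the surface $X$ coincides with $B\times\mathbb P^1$. Blowing up $(P_4,y)$ and contracting the strict transform $F-E$ of the fiber gives $R_y$. The class $L-E$ has degree zero on $F-E$, degree one on $F$, and square zero. So it is numerically the pull-back of $\xi$.

Put $x_m=(P_4,\lambda_m)$, and denote the strict transform of $C_m$ in $X$ by the same letter. By Lemma (2.3),
$$m_{x_m}(C_m)=\mu_m,\qquad (L.C_m)=\mu_m-(q-1).$$
In particular $(L.C_1)=1$ and $(F.C_1)=q$, so $qL\equiv C_1+(q-1)F$. It follows that $L$ is positive on every curve. As $(L^2)=1$, it is ample.

The curve $C_m$ is the only curve on $R_{\lambda_m}$ on which $\xi$ is negative. So it is the only curve $\Gamma$ on $X$ with $(L.\Gamma)<m_{x_m}(\Gamma)$. Therefore
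$$\epsilon(L,x_m)=1-\frac{q-1}{\mu_m}.$$
For every other $y\notin\{0,1,\infty\}$, the class $L-E$ is nef and has square zero, so the Seshadri constant is $1$. ∎

### Proof of Theorem 5

(1) We prove the following statement by induction on $j$.

> $(H_j)$ There is a pointed family with a base member $(t_0,\theta)$ such that $\theta\in\{\epsilon_t(L)\mid t\in U\}^{(j)}$ for every non-empty open $U\subset T$.

For $j=0$, take a single point on $(\mathbb P^1,\mathcal O(1))$, with $\theta=1$.

Assume $(H_j)$, and fix $n\ge\max\{1,\dim Z_{t_0}\}$. For $l$ large and divisible, $n+1$ general sections of $lL$ on $Z_{t_0}$ have no common zero and are linearly independent on every leaf. Indeed, the leaves form a bounded family, and the codimension of the condition of dependence on a given leaf tends uniformly to infinity with $l$.

After shrinking $T$ around $t_0$, these sections extend and define a morphism $\mathcal Z\to\mathbb P^n$. Pull back along the finite flat map
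$$(\mathbb P^1)^n\to\operatorname{Sym}^n\mathbb P^1=\mathbb P^n,$$
and replace $(L,\theta)$ by $(lL,l\theta)$. Property $(H_j)$ is preserved, and now $L=\sum\beta_i^*\mathcal O(1)$, where the $\beta_i$ are the projections. Each fiber of $\beta_i$ maps into a hyperplane of $\mathbb P^n$, so $\beta_i$ is non-constant on every leaf.

Apply Lemma (2.4). Here $M=L/(q+1)$, so
$$\epsilon_t(L-\eta_mM)=\gamma_m\epsilon_t(L),\qquad \gamma_m=1-\frac{\eta_m}{q+1}\in(1-\eta_m,1).$$
Let $U'\subset T'$ be non-empty and open. By $(H_j)$ and Lemma (2.4)(2), the number $c\gamma_m\theta$ lies in $\{\epsilon_{t'}(L')\mid t'\in U'\}^{(j)}$ for all large $m$. These numbers increase strictly to $c\theta$. This proves $(H_{j+1})$.

Now apply Lemma (2.5) to the resulting family, with $K>c\theta$.

(2) Consider the family
$$R_{y_1}\times_B\dots\times_BR_{y_{n-1}},\qquad(y_1,\dots,y_{n-1})\in(\mathbb P^1)^{n-1}.$$
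Polarize it by $L=\sum(\xi_i+3F)$, which is ample because each $\xi_i+2F$ is nef. Let $Z$ be the fiber over a fixed point of $B$.

For $y_i=\lambda_{m_i}$, the class $\sum(\xi_i+\eta_{m_i}F)$ is nef. It has degree zero on the curves in $C_{m_1}\times_B\dots\times_BC_{m_{n-1}}$, on which $F$ is positive. Hence
$$\epsilon(L,Z)=3(n-1)-\sum_{i=1}^{n-1}\eta_{m_i}.$$
Letting the $m_i$ tend to infinity one after another gives $3(n-1)\in\Sigma^{(n-1)}$.

(3) Take $q=p^3$, and apply Lemma (2.4), with $n=1$, to the family of Lemma (2.6). The geometric generic member of the family $Z_t\times_{\mathbb P^1}R_y$ is an integral threefold. So is the geometric generic fiber of $\mathcal Z'$, which is the birational image of a blow up of it. Hence $\mathcal Z'$ is a family of polarized threefolds over some non-empty open $U'\subset T'$.

Let $\Sigma$ be the set of Seshadri constants at the points of this family. Since $q+1>8$, we have $1-\eta_m<s_m<1$. By Lemmas (2.4) and (2.6), $cs_m\in\Sigma^{(1)}$ for infinitely many $m$. These numbers increase strictly to $c$, so $c\in\Sigma^{(2)}$. ∎

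## References

[Bi] C. Birkar, *The augmented base locus of real divisors over arbitrary fields*, Math. Ann. **368** (2017), 905–921.

[BS] H. Brenner and A. Stäbler, *On the behaviour of strong semistability in geometric deformations*, arXiv:1107.0877.

[CP] F. Campana and T. Peternell, *Algebraicity of the ample cone of projective varieties*, J. reine angew. Math. **407** (1990), 160–166.

[HR] B. Harbourne and J. Roé, *Discrete behavior of Seshadri constants on surfaces*, J. Pure Appl. Algebra **212** (2008), 616–627.

[K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[La] A. Langer, *On positivity and semistability of vector bundles in finite and mixed characteristics*, arXiv:1301.4450.

[Laz] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer, 2004.

[Le] J. Lesieutre, *The diminished base locus is not always closed*, Compos. Math. **150** (2014), 1729–1741.

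[LS] H. Lange and U. Stuhler, *Vektorbündel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe*, Math. Z. **156** (1977), 73–83.

[M] P. Monsky, *Hilbert–Kunz functions in a family: point-$S_4$ quartics*, J. Algebra **208** (1998), 343–358.

[O] K. Oguiso, *Seshadri constant for a family of surfaces*, arXiv:math/0002211.

[RR] J. Roé and J. Ross, *An inequality between multipoint Seshadri constants*, arXiv:0804.1662.
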